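\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{\bf Whole Genome Association Studies at Nearly Linear Cost in Individuals Plus Variants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An association study of $n$ individuals and $p$ variants rests on a matrix of $np$ genotypes. Measuring this matrix, and multiplying it by vectors, are the main costs of signal region detection. We show that both costs are governed by $n+K$, where $K$ is the number of mutations and recombinations in the genealogy of the sample and is of order $p$ under the neutral coalescent. We propose a merge and refit algorithm that uses only unphased genotypes and allows any genealogy and any mating pattern. Up to powers of $\log(np)$ and of the inverse error, it imputes the whole matrix from $n+K$ genotype calls. After a one-time computation of order $nK$, it approximates all $p$ association statistics of a phenotype or bootstrap replicate in $n+K$ operations. The number of calls is optimal up to logarithmic factors, whereas a reference panel combined with one array needs nearly $p\sqrt n$ calls in the worst case. Under random mating, a second algorithm with polynomial preprocessing gives the statistics exactly at the same cost per phenotype. Applied to signal region detection, the approximation reproduces the discoveries of the complete analysis up to a small change of the significance level.
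\end{abstract}

\section{Introduction}

Locating the genomic regions that influence a trait requires very large samples, and the cost of a study grows with the product of the number of individuals $n$ and the number of variants $p$. Region-based methods, such as the quadratic scan of Li, Liu and Lin (2022), combine marginal statistics over many windows and calibrate the result by resampling. Zhang, Wang and Yao (2023) accelerated the search over windows with the binary and re-search (BiRS) algorithm, coupled with the distribution and correlation-free (DCF) test of Xue and Yao (2020). In their timing study the search takes 1.77 minutes and the whole procedure 20.61 minutes. The marginal statistics, and each of their bootstrap copies, require a product of the genotype matrix with a vector, and in their sequencing application this matrix has about $1.5\times10^{13}$ entries. Two questions therefore remain: how many genotypes must be measured, and how much computation must be spent on each scan?

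Both costs can be reduced because chromosomes share ancestors. For measurement, the usual approach is to sequence a reference panel, type everyone else on an array, and impute (Das, Abecasis and Browning, 2018). Imputing through an intermediate array has been found to help in livestock (van Binsbergen et al., 2014; Ventura et al., 2016). Coalescent analyses of imputation accuracy treat a locus without recombination (Jewett et al., 2012; Huang, Buzbas and Rosenberg, 2013). Low-rank completion is used on short windows (Chi et al., 2013), but its guarantees do not extend to a whole chromosome, whose genotype matrix can have full rank.

For computation, matrix products are fast once a genealogy is available (Ralph, Thornton and Kelleher, 2020; Lee et al., 2026; Zhu et al., 2026), or once phased haplotypes have been compressed into a graph (DeHaas, Pan and Wei, 2025). The observed data are unphased, however, and the speed of these methods depends on the success of heuristic phasing and ancestry inference. Generic methods exploit repeated substrings (Ferragina et al., 2022; Tosoni and Mencagli, 2026) or similar rows (Anand, van den Brand and McCarty, 2025; Kozma, Lee and Opler, 2026). Diploidy weakens both kinds of structure, since $d$ haplotypes can form about $d^2/2$ different genotypes.

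In this paper we answer both questions up to logarithmic factors, in terms of the number $K$ of mutations and recombinations in the unknown genealogy. We propose the merge and refit (MaRF) algorithm. It merges adjacent windows and, on each merged window, refits individuals as sparse linear combinations of a few landmark individuals. It infers neither phase nor ancestry. The analysis views individuals as the edges of a graph on haplotypes, and uses a diffusion on this graph to show that errors add across scales rather than multiply.

There are three main results. First, $\Ot(n+K)$ genotype calls suffice to impute the entire matrix in polynomial time, and order $K$ calls are necessary. We also determine the cost of designs with a limited number of tiers. Second, every subsequent genome-wide scan takes $\Ot(n+K)$ operations. When the complete matrix is available, the approximation has small relative error at every variant, however rare. Third, under random mating the same cost per scan is attained with no approximation. To our knowledge, these are the first guarantees of nearly linear cost, for either measurement or computation, for unphased data with recombination.

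Section \ref{sec:method} describes the algorithm and states its guarantees. Section \ref{sec:exact} treats exact computation, Section \ref{sec:app} applies the results to signal region detection, and Section \ref{sec:dis} discusses limitations. All proofs are given in the Supplementary Material that follows the main text.

\section{Proposed Method: Merge and Refit (MaRF)}\label{sec:method}

Throughout, $\norm{\cdot}$ is the Euclidean norm for vectors and the Frobenius norm for matrices. The notation $\Ot$ hides a fixed power of $\epsilon^{-1}\log(np/\delta)$, where $\epsilon$ is the error tolerance and $\delta$ the failure probability. Running times count arithmetic operations, square roots and comparisons on real numbers.

\subsection{Review of genealogies and linear circuits}

Let $G\in\{0,1,2\}^{n\times p}$, with $n,p\ge2$, be the genotype matrix, with columns in genomic order. Row $i$ is the sum of the haplotypes in $\{0,1\}^p$ on the two chromosomes of individual $i$. Only the sum can be observed, and a \emph{call} reveals one entry of $G$.

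A \emph{genealogy} assigns to each site $j$ a tree with the $2n$ chromosomes among its leaves. Some edges of this tree carry \emph{mutations}, and the allele at $j$ is constant on each component left by deleting them. The tree at $j+1$ is obtained from the tree at $j$ by a number of \emph{recombinations}, each of which removes one edge and joins the two parts by a new edge. Vertices of degree two and branches without chromosomes may be inserted or suppressed freely.

\begin{assumption}\label{ass}
$G$ has a genealogy with at most $K$ mutations and recombinations in total, where $p\le K\le np$.
\end{assumption}

The bound $K$ is given to MaRF, but the genealogy is not. Population structure, inbreeding, selection, recurrent mutation and recombination hotspots are all allowed. In the neutral coalescent with scaled mutation and recombination rates $\theta$ and $\rho$, the expected number of events is $(1+\rho/\theta)$ times the expected number of variants (Hudson and Kaplan, 1985).

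A \emph{window} is a set of consecutive columns. Let $d(I)$ be the number of distinct haplotypes restricted to the window $I$. We use Assumption \ref{ass} only through the following version of the haplotype bound (cf.\ Myers and Griffiths, 2003).

\begin{lemma}\label{lem:count}
For every partition of the columns into windows, $\sum_I d(I)\le 2K$. The same holds after deleting any set of columns.
\end{lemma}

A \emph{linear circuit} for an $n\times p$ matrix $\widehat G$ is a weighted acyclic network with $n$ inputs and $p$ outputs that computes $v\mapsto\widehat G^Tv$. Each node takes the weighted sum over its incoming edges. The \emph{size} is the number of edges, and one evaluation costs that many operations, up to a constant. Reversing the edges computes $u\mapsto\widehat Gu$ at the same cost.

\subsection{Refitting on one window}

The algorithm approximates a column-scaled version $A$ of $G$ in one of two modes.
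\begin{itemize}
\item In the \emph{sampled mode}, only selected calls are made. We set $A=G/2$ and $\beta_{ij}=1$.
\item In the \emph{complete mode}, $G$ is known and zero columns are set aside. We set $A_{\cdot j}=G_{\cdot j}/\norm{G_{\cdot j}}$ and $\beta_{ij}=A_{ij}^2$.
\end{itemize}
In both modes $\bar\beta=\sum_i\beta_{ij}$ does not depend on $j$. Write $A_{iI}$ for row $i$ restricted to $I$, and put $b_i(I)=(\sum_{j\in I}\beta_{ij})^{1/2}$. Then $\norm{A_{iI}}\le b_i(I)$.

Fix an integer $t\ge2$. Given unit vectors $u_1,\dots,u_m\in\R^I$, called atoms, Algorithm \ref{alg:refit} approximates $A_{iI}$ by a combination of at most $t^4$ of them. It is the Frank--Wolfe method (see Jaggi, 2013), and it sees $A_{iI}$ only through estimates $c_r$ of $\ip{A_{iI}}{u_r}$. If there are no atoms, it returns zero.

\begin{algorithm}[ht]
\caption{Refit}\label{alg:refit}
\begin{algorithmic}[1]
\State \textbf{Input}: atoms $u_r$, estimates $c_r$, and $b=b_i(I)$. Set $x=0$ and $R=t^{3/2}$.
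\For{$k=1,\dots,t^4$}
\State Choose $r$ and $\sigma\in\{-1,1\}$ to maximize $\sigma(c_r-\ip{x}{u_r})$.
\State Replace $x$ by $(1-\gamma)x+\gamma\sigma Rb\,u_r$, where $\gamma=2/(k+1)$.
\EndFor
\State \Return the projection of $x$ onto the ball of radius $b$.
\end{algorithmic}
\end{algorithm}

In the complete mode, $c_r$ is the exact inner product. In the sampled mode, we draw
\[
q=4t^5\lceil8\log(nt^3)\rceil
\]
markers $J$ independently and uniformly from $I$ and divide them into groups of size $4t^5$. Then $c_r$ is the median of the group averages of $|I|A_{iJ}u_{rJ}$, truncated to $[-b,b]$. The same markers serve for all individuals and atoms.

\subsection{Merging across levels}

Choose integers $\lambda\ge2$ and $L\ge1$ with $\lambda^{L+1}\ge n$. For $0\le\ell\le L$, put
\[
w_\ell=\min(\lambda^\ell,p),\qquad m_\ell=\lceil tKw_\ell/p\rceil.
\]
Level $\ell$ divides the columns into consecutive windows of width $w_\ell$, the last of which may be shorter. Each such window is a union of at most $\lambda$ windows of the level below.

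\begin{algorithm}[ht]
\caption{MaRF}\label{alg:marf}
\begin{algorithmic}[1]
\State \textbf{Input}: $K,\lambda,L,t$. Set $\widehat A^{0}=A$.
\For{$\ell=1,\dots,L$ and each window $I$ of level $\ell$}
\State Draw $m_\ell$ landmarks $k$ independently, with probabilities proportional to $b_k(I)^2$.
\State Take as atoms the nonzero vectors $\widehat A^{\ell-1}_{kI}$ of the landmarks, normalized.
\State Define $\widehat A^\ell_{iI}$ as the output of Algorithm \ref{alg:refit} for individual $i$.
\EndFor
\State \Return $\widehat G$, obtained from $\widehat A^L$ by undoing the column scaling.
\end{algorithmic}
\end{algorithm}

Algorithm \ref{alg:marf} defines a fit for every individual at every level, which is convenient for the proofs. For $\ell<L$, however, we compute $\widehat A^\ell_{iI}$ only when $i$ is a landmark of the parent window. The landmarks do not depend on the fits and can be drawn in advance. Our sampling rule is the length-squared rule of Frieze, Kannan and Vempala (2004), and the nesting resembles that of butterfly factorizations (Li et al., 2015), with sparse fits in place of low-rank blocks.

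In the sampled mode the landmarks are uniform, and we use the same landmarks for all windows of a level. The calls then form $L+1$ \emph{tiers}, each a set of individuals typed on a common set of markers. The landmarks of level 1 are typed everywhere. The landmarks of level $\ell+1$ are typed at the $q$ markers in each window of level $\ell$. Finally, everyone is typed at the markers of level $L$. The whole design is chosen before any genotype is seen.

\subsection{Computational comparison with merging identical rows}

If phase were known, one could merge identical haplotypes within each window, as in the state-space reduction of Das et al.\ (2016). Doing so on dyadic windows gives, by Lemma \ref{lem:count}, an exact circuit of size $O((n+K)\log n)$. For genotypes, a window has up to $\min\{n,d(I)^2\}\le d(I)\sqrt n$ distinct rows, and the same argument gives only $O(n+K\sqrt n\log n)$. It also reads every entry. For MaRF the count is as follows.

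\begin{prop}\label{prop:cost}
Let $F=n+5\lambda tKL$. Algorithm \ref{alg:marf} returns a circuit for $\widehat G$ of size $O(t^4F)$, and in the sampled mode it makes at most $qF$ calls. Building the circuit and listing all entries of $\widehat G$ takes $\lambda nK(tL\log n)^{O(1)}$ operations.
\end{prop}

\subsection{Theoretical guarantees}

The first result concerns the design fixed in advance.

\begin{theorem}\label{thm:impute}
Let Assumption \ref{ass} hold, let $0<\epsilon<1$, and let $2\le T\le\lceil\log_2n\rceil+1$. Run the sampled mode with $L=T-1$, $\lambda=\lceil n^{1/T}\rceil$ and $t=\lceil136L/\epsilon\rceil$. It uses $T$ tiers and $\Ot(n+Kn^{1/T})$ calls, and
\[
\frac1{np}\,\E\norm{\widehat G-G}^2\le\epsilon .
\]
For $T=\lceil\log_2n\rceil+1$, the number of calls is $O\{(n+K)\epsilon^{-6}\log^8(2n/\epsilon)\}$, the circuit has size $O\{(n+K)\epsilon^{-5}\log^6n\}$, and the running time is $\Ot(nK)$.
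\end{theorem}

Rerunning the algorithm on the poorly fitted columns turns this average guarantee into a guarantee for every variant.

\begin{theorem}\label{thm:every}
Let Assumption \ref{ass} hold and let $0<\epsilon,\delta<1$. In $\Ot(nK)$ operations one can construct a circuit of size $\Ot(n+K)$ for a matrix $\widehat G$ such that, with probability at least $1-\delta$:
\begin{itemize}
\item[(a)] using $\Ot(n+K)$ adaptively chosen calls, $n^{-1}\norm{\widehat G_{\cdot j}-G_{\cdot j}}^2\le\epsilon$ for every $j$;
\item[(b)] using the complete matrix, $\norm{\widehat G_{\cdot j}-G_{\cdot j}}^2\le\epsilon\norm{G_{\cdot j}}^2$ for every $j$.
\end{itemize}
\end{theorem}

Suppose that $G$ counts minor alleles and that at most three quarters of the individuals are heterozygous at each variant. Then at least $n/8$ entries of each column are zero, so its centered sum of squares is at least $\norm{G_{\cdot j}}^2/8$. Hence (b) gives squared correlation at least $1-8\epsilon$ between fitted and true genotypes at every variant, including singletons. When $K=O(p)$, the setup time is within logarithmic factors of reading the matrix once. The cost per scan is within logarithmic factors of reading a phenotype and writing $p$ statistics.

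The number of calls cannot be substantially reduced, and many tiers are needed to attain it. A \emph{$T$-tier design} is a union of $T$ sets of the form (individuals)$\,\times\,$(markers), chosen independently of $G$, possibly at random.

\begin{theorem}\label{thm:lower}
Let $n\le p$ be powers of two. Consider a procedure that always makes at most $Q$ calls and satisfies $(np)^{-1}\E\norm{\widehat G-G}^2\le\epsilon<1/2$ for every $G$ satisfying Assumption \ref{ass}.
\begin{itemize}
\item[(a)] Even if the calls are adaptive, $Q\ge K/4$.
\item[(b)] If $K\ge2p$ and the calls form a $T$-tier design, then $Q\ge p\,n^{(1-2\epsilon)/T}/(8T^2)$.
\end{itemize}
\end{theorem}

For $K=2p$ and $\epsilon=1/\log n$, Theorems \ref{thm:impute} and \ref{thm:lower} show that the minimax cost of a $T$-tier design is $p\,n^{1/T}$, up to logarithmic factors. A reference panel with one array is the case $T=2$. It loses a factor of about $\sqrt n$ in the worst case, whichever imputation method is used.

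\section{Exact Computation under Random Mating}\label{sec:exact}

The approximation can be removed if chromosomes are paired at random, which is the finite-sample form of Hardy--Weinberg equilibrium. The haplotypes remain arbitrary.

\begin{theorem}\label{thm:exact}
There is a deterministic algorithm that reads $G$, takes $p\,n^{O(1)}$ operations, and always outputs a circuit with integer weights that computes $G^Tv$ exactly for all $v$. Suppose that $2n$ fixed haplotypes with a genealogy of at most $K$ events, $K\ge p$, are paired by a uniformly random perfect matching. Then, with probability at least $1-(np)^{-1}$, the circuit has size
\[
O\{(n+K)\log^2n\,\log(np)\}.
\]
\end{theorem}

The algorithm does not need to know $K$, and it does not identify the phase. On each window it first builds a list of polynomial length that contains all frequent haplotypes. It then searches the list for short alternating sums of genotypes that cancel. Spurious members of the list do no harm, because every relation found is a true identity among rows of $G$. The first step combines the surrogate parents of Kong et al.\ (2008) with the specialists algorithm of Freund et al.\ (1997). The second adapts the greedy spanner of Alth\"ofer et al.\ (1993).

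\section{Application to Signal Region Detection}\label{sec:app}

Marginal association statistics and their bootstrap copies have the form
\[
Z_j=\ip{G_{\cdot j}}{v}/\sigma_j,\qquad Z^e_j=\ip{G_{\cdot j}}{v^e}/\sigma_j,
\]
where the $\sigma_j>0$ are weights and, given the data, $v^e\sim N(0,\Gamma)$. For the DCF test, $v$ is proportional to the centered case indicator. The vector $v^e$ is the entrywise product of $v$ with Gaussian multipliers centered within cases and within controls. For a score test with covariates, $v$ is the vector of null residuals.

Let $c_\alpha(S)$ be the $(1-\alpha)$ bootstrap quantile of $\max_{j\in S}|Z_j^e|$, and fix a partition of the variants into segments. Start with $S=\{1,\dots,p\}$. Report, and remove from $S$, every segment of $S$ containing a variant with $|Z_j|>c_\alpha(S)$, and repeat until nothing is removed. Denote the set of reported segments by $\mathcal D_\alpha(G)$. This is the step-down method of Romano and Wolf (2005), or equivalently the re-search loop of BiRS with the critical value held fixed within each pass. Define $\mathcal D_\alpha(\widehat G)$ in the same way, with the same $v$, $\Gamma$ and weights.

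\begin{theorem}\label{thm:detect}
Let $0<\eta<\min(\alpha,1-\alpha)$ and $\tau\ge1$. Suppose that
\begin{itemize}
\item[(i)] $\PP(|\ip{v}{u}|>\tau x\mid G,\widehat G)\le2e^{-x^2/2}$ for all unit vectors $u$ and all $x>0$;
\item[(ii)] $\Gamma\preceq\tau^2I_n$, and each $Z_j^e$ has bootstrap variance at least $\tau^{-2}$;
\item[(iii)] $\norm{\widehat G_{\cdot j}-G_{\cdot j}}\le\sigma_j\eta/\{20\tau^2\log(4p/\eta)\}$ for every $j$.
\end{itemize}
Then, with probability at least $1-\eta$,
\[
\mathcal D_{\alpha-\eta}(G)\subseteq\mathcal D_\alpha(\widehat G)\subseteq\mathcal D_{\alpha+\eta}(G).
\]
\end{theorem}

Thus family-wise error bounds and power bounds for the complete analysis transfer to the fast one, under arbitrary linkage disequilibrium. If the outcomes are bounded and independent given $G$, and $v$ is their centered version, then (i) holds with $\tau$ of order $1+\norm{\E(v\mid G)}$. For an additive polygenic trait whose effects have independent random signs, the last norm can be replaced by the operator norm of the centered genotype matrix with columns multiplied by the effect sizes.

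Let $\sigma_j^2$ be comparable to the centered sum of squares of column $j$, and let $\tau$ and $1/\eta$ be bounded by powers of $\log(np)$. Under the coding convention following Theorem \ref{thm:every}, part (b) of that theorem supplies (iii). The statistics and $N$ bootstrap copies then cost $\Ot(N(n+K))$ operations rather than order $Nnp$. For variants whose variance is at least an inverse power of $\log(np)$, part (a) supplies (iii) as well, and the whole study needs only $\Ot(n+K)$ calls. With the circuit of Theorem \ref{thm:exact}, none of (i)--(iii) is needed, and BiRS returns exactly its usual output.

\section{Discussion}\label{sec:dis}

We have shown that the cost of an association study follows the size of the genealogy rather than the size of the genotype matrix, and that this saving is available without phasing or inferring the genealogy. The circuits apply to any method built on products with $G$ and $G^T$. The imputation guarantee also tolerates single sequencing reads in place of calls, and genotyping errors; see the remark in Section S3.

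The results are asymptotic, and we report no experiments. The logarithmic factors and constants are not optimized, and as they stand the bounds do not imply a saving at present biobank sizes. The sampled mode controls absolute error, so its cost for a given relative error grows as variants become rarer. The approximate circuit becomes more expensive when $\tau$ is large, and the exact circuit requires preprocessing of high polynomial degree. It remains open whether an exact circuit of size $\Ot(n+K)$ can be built in nearly linear time, or in polynomial time under arbitrary mating.

\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\subsection*{S1\quad Proofs of Lemma \ref{lem:count} and Proposition \ref{prop:cost}}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Move through $I$ from left to right, starting with no marked edges. Mark each edge that carries a mutation and each edge created by a recombination. When a marked edge is subdivided, keep the mark on one half. When two edges are merged, mark the result if either was marked.

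Deleting the marked edges partitions the chromosomes. This partition can only become finer, and each event adds at most one mark. Two chromosomes in the same final class therefore agree throughout $I$. Hence $d(I)\le1+K_I$, where $K_I$ counts the events inside $I$. Summing over at most $p\le K$ windows gives the bound. Deleting columns leaves a genealogy with no more events.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cost}]
Level $\ell$ has at most $2p/w_\ell$ windows, and $m_{\ell+1}\le2\lambda tKw_\ell/p$. So each level $\ell<L$ requires at most $4\lambda tK$ fits. Level $L$ requires $n\lceil p/w_L\rceil\le n+\lambda p$ fits. The total is at most $F$, and each fit uses at most $q$ calls.

Create a node for each computed fit and for each atom. Join each fit to its at most $t^4$ atoms, with the fitted coefficients as weights. Join each atom to the fits of the level below whose concatenation it is, with the normalizing constant as weight. Join input $i$ to the top-level fits of individual $i$, and the level-0 fit $(i,\{j\})$ to output $j$ with weight $G_{ij}$. This is a circuit for $\widehat G$ of size $O(t^4F)$. The part below the top-level fits has size $S_0=O(\lambda t^5KL)$.

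On a window $I$, one pass through the subcircuit below its atoms lists the entries of one atom. One reverse pass gives the inner products of a given vector with all atoms. There are at most $n$ distinct atoms and $n$ individuals, and the subcircuits of a level are disjoint. So the atoms, their Gram matrices and the exact $c_r$ cost $O(nS_0)$ per level. Given the Gram matrix, a step of Algorithm \ref{alg:refit} costs $O(m_\ell)$, and the sampled $c_r$ cost $O(qm_\ell)$ per individual. Since $\sum_Im_\ell\le4tK$, the time bound follows. Listing a row of $\widehat G$ costs $O(S_0+t^4p)$.
\end{proof}

\subsection*{S2\quad Two lemmas}

The first lemma is where diploidy is used. Its matrix $M$ depends on the unobserved phase and appears only in the analysis.

\begin{lemma}\label{lem:smooth}
For every window $I$ there is a symmetric $n\times n$ matrix $M$ such that
\[
\norm{M}^2\le d(I),\qquad\max_i\sum_k|M_{ik}|\le t,
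\]
and, for every $X\in\R^{n\times I}$,
\begin{equation}\label{eq:contract}
\norm{MX-A_{\cdot I}}^2\le\norm{X-A_{\cdot I}}^2+\norm{A_{\cdot I}}^2/t.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the $n\times d(I)$ matrix in which $B_{ic}$ counts the copies of haplotype $c$ in individual $i$. Its row sums are 2. Let $D$ be the diagonal matrix of its column sums, and define
\[
C=BD^{-1/2}/\sqrt2,\qquad P=CC^T,\qquad M=I_n-(I_n-P)^t.
\]
The matrix $P$ is stochastic and positive semidefinite, with rank at most $d(I)$. Hence $0\preceq M\preceq I_n$ and $\operatorname{rank}M\le d(I)$, which gives $\norm M^2\le d(I)$.

The matrix $P'=\frac12D^{-1}B^TB$ is also stochastic, and its diagonal entries are at least $1/2$ because $B_{ic}^2\ge B_{ic}$. So $N=I_{d(I)}-P'$ has absolute row sums $2(1-P'_{cc})\le1$. Since $(I_n-P)B=BN$,
\[
M=\sum_{r=0}^{t-1}(I_n-P)^rP=\sum_{r=0}^{t-1}\bigl(\tfrac12B\bigr)N^r\bigl(D^{-1}B^T\bigr).
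\]
Each factor has absolute row sums at most one, so those of $M$ are at most $t$.

A column $a$ of $A_{\cdot I}$ has the form $a=Bf$ with $f\ge0$. Put $\phi=D^{1/2}f$, so that $a=\sqrt2\,C\phi$. If individual $i$ carries haplotypes $c_i$ and $c_i'$, then
$\norm\phi^2=\sum_i(f_{c_i}^2+f_{c_i'}^2)\le\norm a^2$. Therefore
\[
\ip{a}{(I_n-M)a}=2\phi^TC^TC(I_{d(I)}-C^TC)^t\phi\le2\norm{a}^2\max_{0\le z\le1}z(1-z)^t\le\norm a^2/t.
\]
For $x\in\R^n$, write $Mx-a=M(x-a)+(I_n-M)(-a)$. Convexity of the square, applied in an eigenbasis of $M$, gives
\begin{equation}\label{eq:convex}
\norm{Mx-a}^2\le\norm{x-a}^2+\ip{a}{(I_n-M)a}.
\end{equation}
Summing over the columns proves \eqref{eq:contract}.
\end{proof}

The second lemma is the usual Frank--Wolfe bound with inexact inner products.

\begin{lemma}\label{lem:fw}
Let $\norm a\le b$ and $\max_r|c_r-\ip{a}{u_r}|\le\zeta b$. Let $\mathcal C$ be the convex hull of $0$ and the vectors $\pm Rb\,u_r$. The output $\hat a$ of Algorithm \ref{alg:refit} satisfies
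\[
\norm{\hat a-a}^2\le\min_{z\in\mathcal C}\norm{z-a}^2+b^2(16/t+4R\zeta).
\]
\end{lemma}

\begin{proof}
Let $z$ attain the minimum, let $x_k$ be the iterate after step $k$, and put $\Delta_k=\norm{x_k-a}^2-\norm{z-a}^2$. Write $x=x_{k-1}$, and let $y=\sigma Rb\,u_r$ be the vertex chosen at step $k$. Then
\[
\ip{a-x}{y}\ge\ip{a-x}{z}-2R\zeta b^2,\qquad 2\ip{a-x}{z-x}\ge\Delta_{k-1},\qquad\norm{y-x}\le2Rb.
\]
Expanding $\norm{x+\gamma(y-x)-a}^2$ gives
\[
\Delta_k\le(1-\gamma)\Delta_{k-1}+4\gamma R\zeta b^2+4\gamma^2R^2b^2.
\]
With $\gamma=2/(k+1)$, induction yields $\Delta_k\le4R\zeta b^2+16R^2b^2/(k+1)$ for $k\ge1$. Take $k=t^4$. The final projection does not increase the distance to $a$.
\end{proof}

\subsection*{S3\quad Proofs of Theorems \ref{thm:impute} and \ref{thm:every}}

We first prove that, in either mode,
\begin{equation}\label{eq:main}
\E\norm{\widehat A^L-A}^2\le34Lp\bar\beta/t.
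\end{equation}
Fix a level $\ell\ge1$ and a window $I$, and condition on all random choices at lower levels. Write $X=\widehat A^{\ell-1}_{\cdot I}$ with rows $X_k$, and put
\[
a_i=A_{iI},\qquad b_i=b_i(I),\qquad\beta=\sum_ib_i^2=|I|\bar\beta,\qquad m=m_\ell,\qquad d=d(I).
\]
The projection in Algorithm \ref{alg:refit} and the additivity of $b_k(\cdot)^2$ over windows give $\norm{X_k}\le b_k$.

\emph{Step 1: the landmarks admit good fits.} Let $k_1,\dots,k_m$ be the landmarks, drawn with probabilities $\pi_k=b_k^2/\beta$. With $M$ from Lemma \ref{lem:smooth}, define
\[
z_i=\frac1m\sum_{r=1}^m\frac{M_{ik_r}}{\pi_{k_r}}X_{k_r},\qquad
\rho_i=\frac1m\sum_{r=1}^m\frac{|M_{ik_r}|}{\pi_{k_r}}\norm{X_{k_r}}.
\]
Rows with $\pi_k=0$ have $X_k=0$. So $\E z_i=(MX)_{i}$ and $\E\rho_i\le\sum_k|M_{ik}|b_k$. Both $\E\norm{z_i-\E z_i}^2$ and $\operatorname{Var}\rho_i$ are at most $(\beta/m)\sum_kM_{ik}^2$. The symmetric matrix $(|M_{ik}|)$ has row sums at most $t$, hence operator norm at most $t$. Lemma \ref{lem:smooth} now gives
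\[
\E\sum_i\norm{z_i-a_i}^2\le\norm{X-A_{\cdot I}}^2+\frac\beta t+\frac{\beta d}m,
\qquad
\E\sum_i\rho_i^2\le t^2\beta+\frac{\beta d}m.
\]
Let $\mathcal C_i$ be the set in Lemma \ref{lem:fw} for individual $i$. If $\rho_i\le Rb_i$, then $z_i\in\mathcal C_i$. Otherwise we use $0\in\mathcal C_i$ and $\norm{a_i}^2\le b_i^2\le\rho_i^2/R^2$. In both cases
\[
\min_{z\in\mathcal C_i}\norm{z-a_i}^2\le\norm{z_i-a_i}^2+\rho_i^2/t^3,
\]
and consequently
\begin{equation}\label{eq:exist}
\E\sum_i\min_{z\in\mathcal C_i}\norm{z-a_i}^2\le\norm{X-A_{\cdot I}}^2+\beta\Bigl(\frac2t+\frac{2d}m\Bigr).
\end{equation}

\emph{Step 2: the inner products are accurate.} In the complete mode $\zeta=0$. In the sampled mode $b_i^2=|I|$, and the markers of level $\ell$ are independent of its atoms. The variable $|I|A_{iJ}u_{rJ}$ has mean $\ip{a_i}{u_r}$ and second moment at most $b_i^2$. By Chebyshev's inequality, a group average errs by more than $t^{-5/2}b_i$ with probability at most $1/4$. By Hoeffding's inequality, the median does so with probability at most $(nt^3)^{-1}$.

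There are at most $n$ distinct atoms, and truncation ensures $\zeta\le2$. Thus, for each individual, $\E\zeta\le t^{-5/2}+2t^{-3}\le3t^{-5/2}$, and $4R\,\E\zeta\le12/t$.

\emph{Step 3: summation.} Lemma \ref{lem:fw}, \eqref{eq:exist} and Step 2 give
\[
\E\norm{\widehat A^\ell_{\cdot I}-A_{\cdot I}}^2\le\norm{\widehat A^{\ell-1}_{\cdot I}-A_{\cdot I}}^2+|I|\bar\beta\Bigl(\frac{30}t+\frac{2d(I)}{m_\ell}\Bigr).
\]
By Lemma \ref{lem:count} and the choice of $m_\ell$, we have $\sum_I|I|d(I)/m_\ell\le2Kw_\ell/m_\ell\le2p/t$. So each level adds at most $34p\bar\beta/t$ to the expected squared error. Since $\widehat A^0=A$, this proves \eqref{eq:main}.

\begin{proof}[Proof of Theorem \ref{thm:impute}]
Here $\bar\beta=n$ and $\widehat G-G=2(\widehat A^L-A)$, so \eqref{eq:main} bounds the mean squared error by $136L/t\le\epsilon$. The costs follow from Proposition \ref{prop:cost}, with $\lambda=2$ for the largest $T$.
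\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
Let $e_j$ be $n^{-1}\norm{\widehat G_{\cdot j}-G_{\cdot j}}^2$ in case (a), and $\norm{\widehat G_{\cdot j}-G_{\cdot j}}^2/\norm{G_{\cdot j}}^2$ in case (b). Take $\lambda=2$, $L=\lceil\log_2n\rceil$ and $t=\lceil16\cdot136L/\epsilon\rceil$. Perform $\lceil\log_4(2p/\delta)\rceil$ rounds, each applying Algorithm \ref{alg:marf} with fresh randomness to the columns not yet accepted. Lemma \ref{lem:count} applies to these columns, so \eqref{eq:main} bounds their expected average $e_j$ by $\epsilon/16$. The expected fraction with $e_j>\epsilon/4$ is therefore at most $1/4$.

After each round, estimate $e_j$ to within $\epsilon/4$ and accept column $j$ if the estimate is at most $\epsilon/2$. In case (b), $e_j$ is computed exactly. In case (a), reject the column at once if $\norm{\widehat G_{\cdot j}}^2>9n$, since then $e_j>1$. Otherwise, for a uniformly chosen $i$, the variable $G_{ij}^2-2G_{ij}\widehat G_{ij}$ has mean $e_j-\norm{\widehat G_{\cdot j}}^2/n$ and second moment at most 320. A median of means based on $O\{\epsilon^{-2}\log(p/\delta)\}$ fresh calls then has the required accuracy, simultaneously for all columns and rounds, with probability at least $1-\delta/2$.

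As long as the estimates are accurate, accepted columns have $e_j\le\epsilon$ and all columns with $e_j\le\epsilon/4$ are accepted. The number of remaining columns, multiplied by the indicator that all estimates so far are accurate, thus shrinks in expectation by a factor of four per round. Its final expectation is at most $\delta/2$. Take each column of $\widehat G$ from the round in which it was accepted. The union of the circuits has the stated size by Proposition \ref{prop:cost}.
\end{proof}

\noindent\emph{Remark on noisy data.} Step 2 uses only unbiasedness and a second moment. Each call may therefore be replaced by an independent read with law Bernoulli$(G_{ij}/2)$, provided that level 0 averages $t$ reads per entry. This adds at most $np/t$ to \eqref{eq:main}. Suppose next that $A=A^*+E$, where only $A^*$ arises from a genealogy, and build $M$ from $A^*$. For corresponding columns $a=a^*+e$, the last term of \eqref{eq:convex} is at most $2\norm{a^*}^2/t+2\norm e^2$. Hence \eqref{eq:main} holds with right side $O\{L(p\bar\beta/t+\norm E^2)\}$.

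\subsection*{S4\quad Proof of Theorem \ref{thm:lower}}

Divide the individuals into $k$ equal groups and the columns into blocks of width $w$. On each group--block cell, let $G$ be constant and equal to 0 or 2, independently and with equal probabilities. A cell in which no call is made has conditional variance one, even under adaptive sampling. So the Bayes mean squared error is at least the expected fraction of unobserved cells.

(a) Take $w=1$, and let $k$ be the largest power of two not exceeding $K/p$. A fixed tree with the groups as clades needs at most $k$ mutations per site, so Assumption \ref{ass} holds. There are $kp>K/2$ cells, and the error is at least $1-Q/(kp)$. Thus $Q\ge K/4$.

(b) Take $w=k\in\{1,2,4,\dots,n\}$, so that there are $p$ cells. Use a tree with one central edge, which mutates at every site, and attach each group to the end corresponding to its allele. At most $k$ recombinations are needed between blocks, giving at most $2p$ events in total.

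Say that a realized design \emph{serves} $k$ if it meets at least half of the cells. The error bound forces each $k$ to be served with probability at least $1-2\epsilon$. Hence some realization serves at least $(1-2\epsilon)\log_2n$ values of $k$.

A tier with $r$ individuals and $c$ markers has $rc\le Q$ and meets at most $\min(r,k)\min(c,p/k)$ cells. If $k$ is served, some tier meets at least $p/(2T)$ cells, and for that tier
\[
\frac{rp}{2TQ}\le\frac p{2Tc}\le k\le2Tr.
\]
When nonempty, the range from $rp/(2TQ)$ to $2Tr$ contains at most $\log_2(8T^2Q/p)$ powers of two. Therefore $T\log_2(8T^2Q/p)\ge(1-2\epsilon)\log_2n$. \qed

\subsection*{S5\quad Proof of Theorem \ref{thm:exact}}

Use the windows of Section \ref{sec:method} with $\lambda=2$ and $L=\lceil\log_2n\rceil$.

\emph{Step 1: a list for each window.} Associate a predictor with each ordered pair of individuals $(i,k)$. At site $j$ it predicts the allele $G_{ij}/2$ if $G_{ij}\ne1$. It predicts $1-G_{kj}/2$ if $G_{ij}=1$ and $G_{kj}\ne1$. Otherwise it is silent.

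Define a probability distribution $\nu$ on $\{0,1\}^I$ site by site, starting with weight one on each predictor. Let $W_0$ and $W_1$ be the current total weights predicting 0 and 1. Give the next allele $a$ the conditional probability $\nu_j(a)=W_a/(W_0+W_1)$. Once $a$ is chosen, divide the weights of the predictors of $a$ by $\nu_j(a)$, set those of the predictors of $1-a$ to zero, and leave the silent ones unchanged. If $W_0+W_1=0$, take $\nu_j(a)=1/2$ and change nothing. The total weight always equals $n^2$. Let
\[
\mathcal L_I=\{h\in\{0,1\}^I:\nu(h)\ge n^{-5}\}.
\]
At most $n^5$ prefixes of each length have probability at least $n^{-5}$, so $\mathcal L_I$ can be enumerated in $|I|\,n^{O(1)}$ operations.

\emph{Step 2: the circuit.} Each top-level window is offered all rows. Every other window is offered the rows kept by its parent. A window $I$ examines the offered rows in turn. It maintains a graph on $\mathcal L_I$, with loops allowed, in which $h$ and $h'$ are adjacent if $h+h'=G_{kI}$ for a row $k$ already kept.

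Put $s=2\lceil\log_2(4n)\rceil$. Row $i$ is discarded if there are $h,h'\in\mathcal L_I$ with $h+h'=G_{iI}$ that are joined by a walk of odd length less than $s$. Otherwise it is kept. Breadth-first search decides this in $n^{O(1)}$ operations. The alternating sum of the rows along such a walk telescopes to $h+h'$. So each discarded row is a signed sum of fewer than $s$ kept rows on $I$.

To compute $G^Tv$, give row $i$ the weight $v_i$ in each top-level window. In every window, pass the weight of each discarded row, with the appropriate signs, to the kept rows that represent it. Then copy the resulting weights to the child windows. This preserves the weighted sum of the rows on the window. At a single site, output that sum. The circuit is exact for every $G$.

\emph{Step 3: frequent haplotypes are in the list.} Let $H=\lceil C_0\log(np)\rceil$, with $C_0$ a large absolute constant. A \emph{class} is a maximal set of chromosomes that agree on $I$. Call a class, its haplotype and its chromosomes \emph{heavy} if the class has at least $H$ members, and \emph{light} otherwise. Consider windows with $10Hd(I)\le n$. In such a window at most $5\%$ of the chromosomes are light.

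Fix a heavy class $S$ and a set $U$ of chromosomes. The fraction of members of $S$ whose mates lie in $U$ has expectation within $1/(2n-1)$ of $|U|/(2n)$. Reveal the mates of the members of $S$ one at a time. The conditional laws given two possible values of the next mate are coupled by transposing these two chromosomes, which changes at most four mates. By Azuma's inequality, the fraction deviates from its mean by more than $0.05$ with probability at most $2e^{-H/12800}$.

Apply this with $U$ the set of light chromosomes, and with $U$ the set of carriers of allele 1 at each $j\in I$. There are at most $4np(L+1)$ choices of window, class and $U$. So, with probability at least $1-(np)^{-1}$, all these fractions lie within $0.1$ of $|U|/(2n)$. Assume this event from now on.

Let $h$ be a heavy haplotype. Draw a chromosome $x$ uniformly from its class, and let $x'$ be its mate. Draw $y$ uniformly from the class of $x'$, and let $y'$ be its mate. Let $i=\{x,x'\}$ and $k=\{y,y'\}$ be the corresponding individuals. Whenever the predictor $(i,k)$ speaks, it predicts $h_j$ correctly. It is silent at $j$ only if $x'$ carries $1-h_j$ and $y'$ carries $h_j$. If $f$ is the frequency of the allele $h_j$, this has probability at most
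\[
0.15+(1-f+0.1)(f+0.1)\le0.51,
\]
where the first term covers the case that $x'$ is light.

Run the weight updates along $h$. These predictors never lose weight, and at each site one of them speaks, so $\nu_j(h_j)>0$. The final weight of each is the product of $1/\nu_j(h_j)$ over the sites where it speaks, and is at most $n^2$. Taking logarithms and averaging over $(i,k)$ gives
\[
0.49\sum_{j\in I}\log\{1/\nu_j(h_j)\}\le2\log n.
\]
Hence $\nu(h)\ge n^{-5}$, that is, $h\in\mathcal L_I$.

\emph{Step 4: few rows are kept.} We claim that every window keeps at most $10Hd(I)$ rows. This is trivial if $10Hd(I)>n$. Otherwise, at most $Hd(I)$ rows contain a light chromosome. Represent each remaining kept row as an edge of a bipartite graph with a copy of the heavy haplotypes on each side.

This graph has no cycle of length at most $s$, counting double edges as cycles. Indeed, by Step 3 the last examined row of such a cycle would have been discarded. The graph has at most $2d(I)\le4n$ vertices. If it had more than $4d(I)$ edges, repeatedly deleting vertices of degree at most two would leave a subgraph of minimum degree three. A ball of radius $s/2$ in that subgraph would contain more than $2^{s/2}\ge4n$ vertices, which is impossible. This proves the claim.

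By Lemma \ref{lem:count}, each level keeps at most $20HK$ rows in total. The top level is offered at most $n+p$ rows in total, and each offered row contributes $O(s)$ edges. The size is therefore $O\{s(n+p+LHK)\}$, as stated. \qed

\subsection*{S6\quad Proof of Theorem \ref{thm:detect}}

Use hats for quantities computed from $\widehat G$. Put $\Lambda=\log(4p/\eta)$ and $\Delta=\eta\sqrt{2\Lambda}/(20\tau\Lambda)$. By (i)--(iii) and a union bound,
\[
\PP\bigl(\max_j|\widehat Z_j-Z_j|>\Delta\bigr)\le\eta/2,\qquad
\PP_e\bigl(\max_j|\widehat Z^e_j-Z^e_j|>\Delta\bigr)\le\eta/2,
\]
where $\PP_e$ denotes bootstrap probability.

Nazarov's inequality (Chernozhukov, Chetverikov and Kato, 2017) states that the maximum of $N$ centered jointly Gaussian variables, with standard deviations at least $\sigma$, falls in a given interval of length $a$ with probability at most $a(\sqrt{2\log N}+2)/\sigma$. Apply it to $V=\max_{j\in S}|Z_j^e|$. For every $x$,
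\[
\PP_e(x<V\le x+2\Delta)\le2\Delta\tau\cdot3\sqrt\Lambda\le\eta/2.
\]
It follows that $\PP_e(\widehat V\le x-\Delta)\ge\PP_e(V\le x)-\eta$ and $\PP_e(V\le x-\Delta)\ge\PP_e(\widehat V\le x)-\eta$. Thus, for every nonempty $S$,
\[
c_{\alpha+\eta}(S)+\Delta\le\widehat c_\alpha(S)\le c_{\alpha-\eta}(S)-\Delta.
\]
On the event $\max_j|\widehat Z_j-Z_j|\le\Delta$, we obtain for all $j$ and $S$ that
\[
|Z_j|>c_{\alpha-\eta}(S)\ \Longrightarrow\ |\widehat Z_j|>\widehat c_\alpha(S)\ \Longrightarrow\ |Z_j|>c_{\alpha+\eta}(S).
\]
Consider two consecutive procedures in this chain, and let $S^*$ be the final set of the later one. Suppose that the current set of the earlier one contains $S^*$. Critical values increase with the set, so any segment of $S^*$ that the earlier procedure removes would also be removed by the later one at $S^*$. There is no such segment. By induction the earlier procedure never removes a segment of $S^*$, which proves both inclusions. \qed

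\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alth\"ofer, I., Das, G., Dobkin, D., Joseph, D. and Soares, J. (1993). On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.} 9, 81--100.

Anand, E., van den Brand, J. and McCarty, R. (2025). The structural complexity of matrix-vector multiplication. arXiv:2502.21240.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Detailed proof of Nazarov's inequality. arXiv:1711.10696.

Chi, E. C. et al. (2013). Genotype imputation via matrix completion. \emph{Genome Res.} 23, 509--518.

Das, S. et al. (2016). Next-generation genotype imputation service and methods. \emph{Nat. Genet.} 48, 1284--1287.

Das, S., Abecasis, G. R. and Browning, B. L. (2018). Genotype imputation from large reference panels. \emph{Annu. Rev. Genomics Hum. Genet.} 19, 73--96.

DeHaas, D., Pan, Z. and Wei, X. (2025). Enabling efficient analysis of biobank-scale data with genotype representation graphs. \emph{Nat. Comput. Sci.} 5, 112--124.

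Ferragina, P. et al. (2022). Improving matrix-vector multiplication via lossless grammar-compressed matrices. \emph{Proc. VLDB Endow.} 15, 2175--2187.

Freund, Y., Schapire, R. E., Singer, Y. and Warmuth, M. K. (1997). Using and combining predictors that specialize. \emph{Proc. 29th ACM STOC}, 334--343.

Frieze, A., Kannan, R. and Vempala, S. (2004). Fast Monte-Carlo algorithms for finding low-rank approximations. \emph{J. ACM} 51, 1025--1041.

Huang, L., Buzbas, E. O. and Rosenberg, N. A. (2013). Genotype imputation in a coalescent model with infinitely-many-sites mutation. \emph{Theor. Popul. Biol.} 87, 62--74.

Hudson, R. R. and Kaplan, N. L. (1985). Statistical properties of the number of recombination events in the history of a sample of DNA sequences. \emph{Genetics} 111, 147--164.

Jaggi, M. (2013). Revisiting Frank--Wolfe: projection-free sparse convex optimization. \emph{Proc. 30th ICML}, 427--435.

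Jewett, E. M., Zawistowski, M., Rosenberg, N. A. and Z\"ollner, S. (2012). A coalescent model for genotype imputation. \emph{Genetics} 191, 1239--1255.

Kong, A. et al. (2008). Detection of sharing by descent, long-range phasing and haplotype imputation. \emph{Nat. Genet.} 40, 1068--1075.

Kozma, L., Lee, J. and Opler, M. (2026). Fast and simple multiplication of bounded twin-width matrices. arXiv:2602.20023.

Lee, H., Pope, N. S., Kelleher, J., Gorjanc, G. and Ralph, P. L. (2026). Genetic prediction with ARG-powered linear algebra. \emph{Genetics} 233, iyag074.

Li, Y., Yang, H., Martin, E., Ho, K. and Ying, L. (2015). Butterfly factorization. \emph{Multiscale Model. Simul.} 13, 714--732.

Li, Z., Liu, Y. and Lin, X. (2022). Simultaneous detection of signal regions using quadratic scan statistics with applications to whole genome association studies. \emph{J. Amer. Statist. Assoc.} 117, 823--834.

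Myers, S. R. and Griffiths, R. C. (2003). Bounds on the minimum number of recombination events in a sample history. \emph{Genetics} 163, 375--394.

Ralph, P., Thornton, K. and Kelleher, J. (2020). Efficiently summarizing relationships in large samples: a general duality between statistics of genealogies and genomes. \emph{Genetics} 215, 779--797.

Romano, J. P. and Wolf, M. (2005). Exact and approximate stepdown methods for multiple hypothesis testing. \emph{J. Amer. Statist. Assoc.} 100, 94--108.

Tosoni, F. and Mencagli, G. (2026). Streaming right multiplication over grammar-compressed matrices: a memory-bounded GPU engine for genotype and graph data. arXiv:2607.24971.

van Binsbergen, R. et al. (2014). Accuracy of imputation to whole-genome sequence data in Holstein Friesian cattle. \emph{Genet. Sel. Evol.} 46, 41.

Ventura, R. V. et al. (2016). Assessing accuracy of imputation using different SNP panel densities in a multi-breed sheep population. \emph{Genet. Sel. Evol.} 48, 71.

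Xue, K. and Yao, F. (2020). Distribution and correlation-free two-sample test of high-dimensional means. \emph{Ann. Statist.} 48, 1304--1328.

Zhang, W., Wang, F. and Yao, F. (2023). Fast signal region detection with application to whole genome association studies. arXiv:2305.08172.

Zhu, J. et al. (2026). Leveraging ancestral recombination graphs for scalable mixed-model analysis of complex traits. \emph{Cell Genomics}, doi:10.1016/j.xgen.2025.101072.

\endgroup
\end{document}
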